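\documentclass[a4paper]{amsart}
\usepackage{lmodern,amssymb,mathtools,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Map}{\mathrm{Map}}
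\newcommand{\id}{\mathrm{id}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}

\title[The topological cobordism category]{A short computation of the homotopy type of the topological cobordism category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gomez Lopez and Kupers that the classifying space of the cobordism category of $d$-dimensional topological manifolds is weakly equivalent to $\Omega^{\infty-1}MT\Top(d)$. It allows arbitrary tangential structures and every $d$, including $d=4$. In place of spaces of submanifolds we use germs of abstract manifolds around the zero set of a map to Euclidean space. This makes a comparison with smooth manifolds unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the topological version, due to Gomez Lopez and Kupers \cite{GLK}, of a theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW}. Write $\Cob(d)$ for the cobordism category of $d$-dimensional topological manifolds, $\Top(d)$ for the group of origin-preserving homeomorphisms of $\bR^d$, and $MT\Top(d)$ for the Thom spectrum of the inverse of the universal $\bR^d$-bundle.

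\begin{atheorem}\label{thm.A}
For every $d\geq 0$ there is a weak equivalence $B\Cob(d)\simeq\Omega^{\infty-1}MT\Top(d)$.
\end{atheorem}

More generally, let $\xi$ be a numerable $\bR^d$-bundle with structure group $\Top(d)$. Equipping all manifolds with a map from their tangent microbundle to $\xi$ gives a category $\Cob^\xi(d)$. Let $MT\xi$ be the Thom spectrum of the inverse of $\xi$.

\begin{atheorem}\label{thm.B}
For every $d\geq 0$ and every $\xi$ there is a weak equivalence $B\Cob^\xi(d)\simeq\Omega^{\infty-1}MT\xi$.
\end{atheorem}

For $d\neq4$ these are the main theorems of \cite{GLK}. We prove them using a space $\cD_n$ of germs of pairs $(W,f)$ around $f^{-1}(0)$, where $W$ is an abstract $d$-manifold with $\xi$-structure and $f\colon W\to\bR^n$ is any continuous map with compact zero set. The proof consists of three weak equivalences:
\begin{align*}
B\Cob^\xi(d)&\simeq \cD_1 && (1)\\
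&\simeq \colim_n\,\Omega^{n-1}\cD_n && (2)\\
&\simeq \Omega^{\infty-1}MT\xi. && (3)
\end{align*}
For (1) we cut $W$ along hypersurfaces. These need not be level sets of $f$, so nothing has to be moved. For (2) we lift paths by interpolating linearly between maps to $\bR^n$. For (3) we observe that in a generic family with fewer than $2(n-d)$ parameters, $f$ has at most one zero on each fibre. Near this zero the $\xi$-structure itself identifies $W$ with an open subset of a fibre of $\xi$. What remains is a germ of a map from that fibre to $\bR^n$, and such germs form a model for the $n$th level of $MT\xi$.

The proof of Theorem \ref{thm.B} takes two results from the theory of topological manifolds: Siebenmann's union lemma, and transversality for a single real-valued function on a single manifold. To deduce Theorem \ref{thm.A} we also use the Kister--Mazur theorem. All three are stated in Appendix \ref{app}, and all three are inputs to \cite{GLK} as well. That paper further uses the smooth theorem of \cite{GMTW}, parametrised smoothing theory, sum-stable smoothing of $4$-manifolds, connectivity estimates for spaces of embeddings, respectful isotopy extension, Gromov's $h$-principle, and an excision theorem for tangential structures. We use none of these. The transversality theorem is deep, but some such input is to be expected, since on path components Theorem \ref{thm.B} is a Pontryagin--Thom theorem.

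\begin{remark}
The statement was anticipated by Ayala \cite[\S3.8]{Ayala}. Besides \cite{GLK}, the closest work is that of Gomez Lopez \cite{GL1,GL2}, who proves the PL analogue by scanning spaces of submanifolds, and indicates how to adapt his methods to the topological case. That route also avoids a comparison with smooth manifolds, so our claim is to a simpler proof and not to priority for $d=4$. We do not treat the variant for manifolds with boundary in \cite[\S7.4]{GLK}.
\end{remark}

\begin{remark}
Several ideas below are borrowed. Describing spaces of manifolds by sheaves of submersions comes from \cite{MW,GMTW}, and step (1) follows the pattern of \cite{GMTW,GRW,GLK}. Step (2) is a hands-on special case of Gromov's passage from microflexibility to flexibility \cite[\S2.2]{Gromov}, which was applied to cobordism categories by Randal-Williams \cite{RW}. In step (3), marking a point in each fibre goes back to \cite{Hatcher,GL2}, and the Baire category argument is the classical one for embedding compacta \cite[Chapter V]{HW}. Germs around a zero set, and Lemma \ref{lem.thom}, are modelled on Voevodsky's framed correspondences, see \cite{GP}.
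\end{remark}

\subsection{Conventions}

\begin{convention}
Spaces are compactly generated and weakly Hausdorff. Manifolds are second countable and Hausdorff, and maps of microbundles are germs. The letters $P$ and $Q$ denote compact polyhedra, and $I=[0,1]$.
\end{convention}

\begin{convention}
We fix $d$ and $\xi$. The bundle $\xi$ has total space $E$, base $B$, and fibres $\xi_b$, whose origins we denote by $0$.
\end{convention}

\section{Spaces of abstract topological manifolds}\label{sec.spaces}

In this section we set up families of manifolds and define the spaces $\cD_n$.

\subsection{Sheaves}

\begin{definition}
A \emph{sheaf} is a contravariant functor $F$ from compact polyhedra and continuous maps to sets, such that $F(\varnothing)$ is a point and $F(P_1\cup P_2)=F(P_1)\times_{F(P_1\cap P_2)}F(P_2)$ for subpolyhedra $P_1,P_2$ of a polyhedron. Elements of $F(P\times I)$ are called \emph{concordances}.
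\end{definition}

Homotopical terms applied to $F$ refer to the simplicial set $F(\Delta^\bullet)$, and we identify a space $X$ with the sheaf $\Map(-,X)$. A map from a finite ordered simplicial complex to $F(\Delta^\bullet)$ is the same as an element of $F$ over its realisation. Hence $F(\Delta^\bullet)$ is Kan, and the usual criteria apply to a map $F\to G$.

It is a Kan fibration if concordances over cubes can be lifted with prescribed initial value. A \emph{lifting problem} consists of an element of $G(D^k)$ and a lift of its restriction to $S^{k-1}$. The map is $m$-connected if for $k\leq m$ each lifting problem is concordant, through lifting problems, to one with a solution. We may always assume that the lift is given over a collar of $S^{k-1}$, by precomposing with a self-map of $D^k$ which retracts the collar onto $S^{k-1}$.

If $F$ is pointed, $\Omega F(P)$ is the set of elements of $F(P\times S^1)$ that are trivial over $P\times\{\infty\}$, where $S^1=\bR\cup\{\infty\}$.

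\subsection{Families of manifolds}

\begin{definition}
A \emph{submersion} of relative dimension $d$ is a map $\pi\colon W\to P$ from a second countable Hausdorff space which is covered by \emph{charts}, that is, open embeddings $U\times\bR^d\to W$ over $P$ with $U\subset P$ open. Its vertical tangent microbundle $T_\pi W$ is $W\times_PW\to W$ with the diagonal section. A \emph{$\xi$-structure} is a microbundle map $\phi\colon T_\pi W\to\xi$. A \emph{family} is a submersion of relative dimension $d$ with a $\xi$-structure.
\end{definition}

We write $\bar\phi\colon W\to B$ for the map underlying $\phi$. For each $w\in W$, the structure $\phi$ gives a germ $\phi_w$ of an open embedding of the fibre through $w$ into $\xi_{\bar\phi(w)}$, with $\phi_w(w)=0$. The space $W$ is locally compact and metrisable.

\begin{convention}
To make pullback strictly functorial we require, as in \cite{MW}, that the underlying \emph{set} of $W$ is a subset of $P\times\Lambda$ for a fixed large set of labels $\Lambda\supset E\cup\bR^\infty$. The labels play no other role. An isomorphism $W\cong W'$ gives a concordance, namely $W\times I$ with the labels of $W'$ over $P\times\{1\}$, and a partial labelling can always be completed. We therefore solve lifting problems only up to isomorphism.
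\end{convention}

\begin{lemma}\label{lem.glue}
Families form a sheaf.
\end{lemma}

\begin{proof}
Let $W_1\to P_1$ and $W_2\to P_2$ agree over $P_{12}=P_1\cap P_2$. We need a chart for their union at a point $w$ over $z\in P_{12}$. Take charts $e_i$ for $W_i$ at $w$, with $e_1$ so small that over $P_{12}$ it lands in the image of $e_2$. Then $e_2^{-1}e_1$ is a family of open embeddings $\bR^d\to\bR^d$ parametrised by a neighbourhood of $z$ in $P_{12}$. Extend it to a neighbourhood of $z$ in $P_2$ by a retraction, and precompose $e_2$ with the extension. The two charts now glue. The $\xi$-structures glue because they are given on two closed subsets.
\end{proof}

If $O\subset W$ is open, then the open subset $W\times[0,1)\cup O\times I$ of $W\times I$ is a concordance from $W$ to $O$. We call it \emph{shrinking} $W$ to $O$.

We will often pass to germs of families around a distinguished compact subset. Suppose we have such a germ over $P$ and a representative $W'$ of its restriction to $Q\subset P$. By deleting a closed subset from any representative, we find a representative $W$ for which $W|_Q$ is open in $W'$. In the same way we can make representatives agree over $P_{12}$, so germs form sheaves too.

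\subsection{The spectrum of germs}

\begin{definition}
For compact $K\subset\bR^n$, let $\cD[K](P)$ be the set of germs around $f^{-1}(K)$ of pairs $(W,f)$, where $W$ is a family over $P$ and $f\colon W\to\bR^n$ is a continuous map with $f^{-1}(K)$ compact. It is pointed by the empty family. For $K=\{0\}\subset\bR^n$ we write $\cD_n$. The structure map $\sigma\colon\cD_n\to\Omega\cD_{n+1}$ sends $(W,f)$ to the family $W\times\bR\to P\times S^1$ with the map $(w,t)\mapsto(t,f(w))$.
\end{definition}

Every germ has a representative for which $f$ is a proper map to an open neighbourhood $U$ of $K$. Indeed, take a compact neighbourhood $C$ of $f^{-1}(K)$, choose $U$ disjoint from the image of the frontier of $C$, and use $C\cap f^{-1}(U)$. This gives three operations.

\begin{enumerate}[(i)]
\item \emph{Restriction.} For $K'\subset K$ there is a map $\cD[K]\to\cD[K']$. In a proper representative, the preimages of the neighbourhoods of a point of $K$ form a neighbourhood basis of its preimage. So two elements with the same germ at a point agree over a neighbourhood of that point.
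\item \emph{Gluing.} We regard intervals as subsets of the first coordinate axis. Elements of $\cD[a,b]$ and $\cD[b,c]$ with the same germ at $b$ glue to an element of $\cD[a,c]$. To see this, restrict proper representatives to thin open boxes around the two intervals. By (i) they agree over the overlap.
\item \emph{Pullback.} Let $(W,f)$ be proper over $U$, let $O\subset\bR^n$ be open, and let $g\colon P\times O\to P\times U$ be a local homeomorphism over $P$. Then $g^*W=(P\times O)\times_{P\times U}W$ is proper over $O$. Its projection to $W$ is a local homeomorphism, so it is again a family.
\end{enumerate}

\section{The cobordism category and walls}\label{sec.cob}

In this section we prove the following result. The statement and its proof remain valid if all $\xi$-structures are omitted.

\begin{theorem}\label{thm.cob}
There is a weak equivalence $B\Cob^\xi(d)\simeq\cD_1$.
\end{theorem}

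\subsection{The definition}

We recall the category of \cite[\S4.2]{GLK}, identifying the interval $(0,1)$ used there with $\bR$. A subspace $X\subset P\times\bR^m$ is \emph{locally flat} of dimension $e$ if near each of its points the pair $(P\times\bR^m,X)$ is homeomorphic over $P$ to $U\times(\bR^m,\bR^e)$ with $U\subset P$ open. Such subspaces glue as in Lemma \ref{lem.glue}, using charts of pairs. A subspace of $P\times\bR^\infty$ is always meant to lie in some $P\times\bR^m$.

An \emph{object} of $\Cob^\xi(d)$ over $P$ is a compact locally flat $Y\subset P\times\bR^\infty$ of dimension $d-1$ with a microbundle map $T_\pi Y\oplus\underline{\bR}\to\xi$. By translation this gives a $\xi$-structure on $\bR\times Y$, and we call the result a \emph{cylinder}. A \emph{morphism} consists of a function $t\colon P\to(0,\infty)$ and a locally flat $X\subset P\times\bR\times\bR^\infty$ of dimension $d$ with $\xi$-structure. It must be proper over $\bR$, and agree with the cylinder on its source near $(-\infty,0]$ and with the cylinder on its target near $[t,\infty)$. Composition is concatenation. The space $B\Cob^\xi(d)$ is the thick realisation of the semisimplicial nerve.

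Let $\cN_p(P)$ consist of functions $t_0<\dots<t_p$ on $P$ and an $X$ as above which is cylindrical near $(-\infty,t_0]$, near each $t_i$, and near $[t_p,\infty)$. The face maps forget one $t_i$, and the outer ones also replace the part beyond the new first or last level by a cylinder. Translation by $-t_0$ maps $\cN_\bullet$ to the nerve, and in each degree this is the projection from a product with $\bR$. Thick realisation preserves levelwise weak equivalences \cite[Theorem 2.2]{ERW}, so $\|\cN_\bullet\|\simeq B\Cob^\xi(d)$.

\subsection{Walls}

\begin{definition}
A \emph{wall} $\omega$ in a family $W\to P$ consists of the following data.
\begin{itemize}
\item A partition $W=W_-\sqcup V\sqcup W_+$ with $W_\pm$ open, $V$ compact, and $V\to P$ a submersion of relative dimension $d-1$.
\item A germ of a bicollar of $V$, that is, of an open embedding $V\times(-\varepsilon,\varepsilon)\to W$ over $P$ extending the inclusion, whose negative and positive halves lie in $W_-$ and $W_+$.
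\end{itemize}
We write $\omega<\omega'$ if $W_-\cup V\subset W'_-$. The \emph{core} of a chain $\omega_0<\dots<\omega_p$ is the complement of $W^0_-\cup W^p_+$. A function $f\colon W\to\bR$ is \emph{compatible} with $\omega$ if, outside some compact set, it is negative on $W_-$ and positive on $W_+$.
\end{definition}

We use three sheaves:
\begin{itemize}
\item $\cL$ consists of pairs $(W,f\colon W\to\bR)$ with $f^{-1}(0)$ compact. We do not pass to germs.
\item $\cA_p$ consists of elements of $\cL$ with a chain of $p+1$ walls, each compatible with $f$. The core is then compact.
\item $\cC_p$ consists of germs around the core of families with a chain of $p+1$ walls whose core is compact.
\end{itemize}
Forgetting walls makes $\cA_\bullet$ and $\cC_\bullet$ semisimplicial. An element of $\cN_p$ has walls at the levels $t_i$, so there is a zigzag
\[
\|\cN_\bullet\|\lra\|\cC_\bullet\|\longleftarrow\|\cA_\bullet\|\lra\cL\lra\cD_1.
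\]
We prove Theorem \ref{thm.cob} by showing that its four maps are weak equivalences.

\subsection{Forgetting inessential data}

\begin{lemma}
The maps $\cL\to\cD_1$ and $\cA_p\to\cC_p$ are weak equivalences.
\end{lemma}

\begin{proof}
In a lifting problem for either map, let $(W',f')$ be the lift over $S^{k-1}$. Represent the germ over $D^k$ by a $W$ whose restriction to $S^{k-1}$ is open in $W'$. For the first map it suffices to shrink $W'$ to this restriction.

For the second map, the functions compatible with a chain with compact core form a convex set. It contains the \emph{standard} functions, given by $\pm\min(1,\mathrm{dist}(-,V_0))$ on $W^0_\pm$ for some metric. Deform $f'$ linearly to a standard function, shrink $W'$ to $W|_{S^{k-1}}$, and deform linearly to the restriction of a standard function on $W$.
\end{proof}

The next lemma is a Whitney embedding argument. We use the fact that an embedding over $P$ is locally flat near a point if some of its coordinates form a chart, or a locally flat embedding, near that point. Indeed, its image is then locally the graph of a continuous function on a flat piece, and a shear straightens this graph.

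\begin{lemma}
The map $\cN_p\to\cC_p$ is a weak equivalence.
\end{lemma}

\begin{proof}
Consider a lifting problem with a lift over a collar $R\subset D^k$. Choose a representative $W$ over $D^k$ which over $R$ is an open subset of the lift. Write $t_i'$ for the levels of the lift and $(g',e')\colon W|_R\to\bR\times\bR^m$ for its embedding. Choose $\varepsilon$ so that the bicollars $V_i\times(-2\varepsilon,2\varepsilon)$ are defined, disjoint, and cylindrical over $R$. Let $\mu\colon D^k\to I$ be supported in $R$ and equal to $1$ near $S^{k-1}$, and let $\nu\colon D^k\to I$ vanish exactly on $S^{k-1}$.

\smallskip
\emph{Step 1: the $\xi$-structure.} Let $r_u$ be a homotopy of self-maps of $(-2\varepsilon,2\varepsilon)$, fixed outside $(-\varepsilon,\varepsilon)$, from the identity to a map vanishing near $0$. On the bicollars put
\[
\phi^u_{(v,s)}(v',s')=\phi_{(v,r_u(s))}\big(v',\,s'-s+r_u(s)\big).
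\]
This homotopy is constant over $R$, and it makes the $\xi$-structure cylindrical near the walls.

\smallskip
\emph{Step 2: the height.} We want functions $t_0<\dots<t_p$ on $D^k$ and $g\colon W\to\bR$ such that $g(v,s)=t_i+s$ near $V_i$ and $\pm(g-t_i)>0$ on $W^i_\pm$. These conditions are convex, and a partition of unity gives a solution with $t_i=i$. Take its convex combination with $(t_i',g')$, giving the latter weight $\mu$. Decrease $\varepsilon$ so that $g=t_i+s$ on the whole of each bicollar.

\smallskip
\emph{Step 3: the embedding.} Consider pairs $(x,\lambda)$ of two kinds. In the first, $x$ is the $\bR^d$-coordinate of a chart of $W$ disjoint from the walls, and $\lambda\colon W\to I$ has compact support in this chart. In the second, $x$ is the $\bR^{d-1}$-coordinate of a chart $O$ of some $V_i$, regarded as a function on $O\times(-2\varepsilon,2\varepsilon)$, and $\lambda$ has compact support in this set and is independent of $s$ near $s=0$.

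Choose finitely many pairs such that the interiors of the sets $\lambda^{-1}(1)$ cover the core, and replace $W$ by the union of these interiors. Let $j\colon W\to\bR^{m'}$ list all the functions $\lambda$ and $\lambda x$. Where $\lambda\neq0$ we can recover a chart from $(g,j)$, so $(g,j)$ is a locally flat embedding over $D^k$. Hence so is $(g,\mu e',\nu j)$: near $S^{k-1}$ it contains $(g',e')$ among its coordinates, and away from $S^{k-1}$ it contains a rescaling of $(g,j)$.

Near the walls $\mu e'$ and $\nu j$ are independent of $s$, and for the same reason they embed each $V_i$ locally flatly. So the image of the core, extended by two half-infinite cylinders, solves the lifting problem.
\end{proof}

\subsection{Choosing walls}

The next lemma is the only place where we use transversality.

\begin{lemma}\label{lem.wall}
Let $W\to P$ be a family, $h\colon W\to\bR$ a proper map, and $a\in\bR$. Every $z\in P$ has a neighbourhood over which there is a wall with $\{h\leq a\}\subset W_-$ and $\{h\geq a+1\}\subset W_+$.
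\end{lemma}

\begin{proof}
Theorem \ref{thm.transv} gives such a wall $M=M_-\sqcup V\sqcup M_+$ in the fibre $M$ over $z$. Since $h$ is a closed map, $\sup h(M_-\cup V)<a+1$ and $\inf h(V\cup M_+)>a$. Let $O=M\cap h^{-1}(a-1,a+2)$. Theorem \ref{thm.union}, applied to the closure of $O$, identifies $N\times O$ with an open subset of $W|_N$ for some neighbourhood $N$ of $z$.

By compactness we may take $N$ so small that $N\times O$ contains the part of $h^{-1}[a,a+1]$ over $N$, that $h<a+1$ on $N\times(O\setminus M_+)$, and that $h>a$ on $N\times(O\setminus M_-)$. Then $N\times V$ is a wall as required, with
\[
W_-=\{h<a\}\cup N\times(O\cap M_-),\qquad W_+=\{h>a+1\}\cup N\times(O\cap M_+).\qedhere
\]
\end{proof}

\begin{proposition}
The map $\|\cA_\bullet\|\to\cL$ is a weak equivalence.
\end{proposition}

\begin{proof}
We forget degeneracies, which does not change weak homotopy types. Then $\|\cA_\bullet\|$ is a CW complex with a cell $\Delta^p\times\Delta^q$ for each element of $\cA_p(\Delta^q)$. Any relative homotopy class is carried by a finite subobject $A'_\bullet\to L'$ of $\cA_\bullet(\Delta^\bullet)\to\cL(\Delta^\bullet)$. It suffices to factor the inclusion of this subobject through a map which realises to a weak equivalence.

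Put $P=\|L'\|$ and $P_p=\|A'_p\|$. These are compact polyhedra. By gluing, $P$ carries a tautological element $(W,f)\in\cL(P)$, and the pullback of $W$ to $P_p$ carries a tautological chain of $p+1$ walls. Choose a proper map $h\colon W\to\bR$ with the same sign as $f$ outside a compact set. For instance, multiply $f/(|f|+\lambda)$ by a proper function $W\to[1,\infty)$, where $\lambda\geq0$ is compactly supported and positive on $f^{-1}(0)$. For each of the finitely many tautological walls, $h$ is bounded above on $W_-\cup V$. After subtracting a constant we may assume that it is negative there.

Let $m=\dim P$. Triangulate $P$ so finely that over each closed star there are walls as in Lemma \ref{lem.wall} for $a=0,\dots,m$. Let $U_j$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $j$-simplices. This union is disjoint, so over $U_j$ we can choose a wall $\omega_j$ as in that lemma with $a=j$. The sets $U_0,\dots,U_m$ cover $P$. The walls $\omega_j$ are compatible with $f$. Wherever they are defined, they lie above all tautological walls and satisfy $\omega_i<\omega_j$ for $i<j$.

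Define a semisimplicial space over $P$ by
\[
Y_r=\bigsqcup_{p+|J|=r}P_p\times_P\bigcap_{j\in J}U_j,\qquad p\geq-1,\quad J\subset\{0,\dots,m\},
\]
where $P_{-1}$ and the empty intersection are both $P$. Its face maps are those of a join. Appending the walls $\omega_j$ for $j\in J$ to the tautological chain gives a factorisation $A'_\bullet\to\Sing\,Y_\bullet\to\cA_\bullet$ over $L'\to\Sing\,P\to\cL$.

It remains to see that $\|\Sing\,Y_\bullet\|\to\Sing\,P$ is a weak equivalence. By the theorem on small simplices, we may restrict throughout to singular simplices whose image in $P$ lies in some $U_j$. The semisimplicial set of lifts to $Y_\bullet$ of such a simplex $\alpha$ of $P$ is a join with the non-empty simplex on $\{j\mid\operatorname{im}\alpha\subset U_j\}$. It is therefore contractible. So the map is a weak equivalence in each singular degree, and hence after realisation.
\end{proof}

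This completes the proof of Theorem \ref{thm.cob}.

\section{Flexibility for germs of manifolds}\label{sec.flex}

In this section we show that the spaces $\cD_n$ with $n\geq1$ form an $\Omega$-spectrum.

\begin{theorem}\label{thm.omega}
For $n\geq1$ the map $\sigma\colon\cD_n\to\Omega\cD_{n+1}$ is a weak equivalence.
\end{theorem}

Throughout, intervals lie on the first axis of $\bR^{n+1}$, and $f_1$ is the first coordinate of $f$. Let $\cE\subset\cD[-1,0]$ be the subsheaf of elements whose germ at $-1$ is empty. We will show that taking the germ at $0$ makes it a model for the path fibration of $\cD_{n+1}$.

\subsection{Splicing nearby fibres}

\begin{lemma}\label{lem.splice}
Let $(W,f)$ represent an element of $\cD[-c,0]$ over a cube $P$. Every point of $P$ has a cubical neighbourhood $N$ with the following property. For each $a\in(0,c]$ there are $\delta(a)>0$ and an element $S_a$ of $\cD[-a,0]$ over
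\[
\{(z,z')\in N\times N\mid |z-z'|_\infty\leq\delta(a)\}
\]
which equals $W$ over the diagonal, and whose germs at $-a$ and $0$ are pulled back from those of $W$ along the first and second projection respectively.
\end{lemma}

\begin{proof}
By Theorem \ref{thm.union} and compactness, we find $N$ and an open subset $N\times M$ of $W|_N$ such that $f$ is uniformly continuous on $N\times M$, and the part of $f^{-1}[-c,0]$ over $N$ lies in $N\times C$ for a compact $C\subset M$. Choose $\delta(a)$ so that $|f(z,w)-f(z',w)|<a/4$ whenever $|z-z'|_\infty\leq\delta(a)$. Let $\chi\colon\bR\to I$ be $0$ below $-2a/3$ and $1$ above $-a/3$. Put
\[
\zeta(z,z',w)=z+\chi(f_1(z,w))\,(z'-z)\in N.
\]

Let $S_a$ be the product family with fibre $M$, with its map $f'$ and its $\xi$-structure pulled back from $N\times M$ along $(z,z',w)\mapsto(\zeta,w)$. This makes sense for the $\xi$-structure because both vertical tangent microbundles are pulled back from $TM$. If $f'(z,z',w)\in[-a,0]$ then $w\in C$, so the preimage of $[-a,0]$ is compact. On the diagonal $\zeta=z$.

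If $f'(z,z',w)$ or $f(z,w)$ is the point $-a$, then $f_1(z,w)<-3a/4$, so $\zeta=z$ nearby. If $f'(z,z',w)$ or $f(z',w)$ is $0$, then $f_1(z,w)>-a/4$, so $\zeta=z'$ nearby. This proves the statement about germs.
\end{proof}

\subsection{Lifting paths}

Splicing lifts a path for a time which depends on the length of the interval available. To make this time uniform, we lengthen the interval by doubling back. This needs a second dimension, which is why we assume $n\geq1$.

\begin{lemma}\label{lem.bend}
Let $U\subset\bR^{n+1}$ be an open ball around $0$ containing $[-c,0]$, and let $0<b<c$. There is a family $(g_u)_{u\in I}$ of local diffeomorphisms from a neighbourhood of $[-b,0]$ to $U$, continuous in the $C^1$-topology, such that
\begin{enumerate}[(i)]
\item $g_0$ is the inclusion,
\item each $g_u$ is the inclusion near $-b$ and near $0$, and
\item $g_1$ maps $[-b/2,0]$ diffeomorphically onto $[-c,0]$.
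\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be a small smooth function supported in $(-b,-b/2)$, with $\eta'>0$ on a closed interval $J$. Choose a smooth $\kappa\colon[-b,0]\to U\cap\bR$ which is the identity near both ends, with $\kappa(-b/2)=-c$ and with $\kappa'>0$ outside $J$. The plane curves
\[
s\mapsto(s,u\eta(s))\qquad\text{and}\qquad s\mapsto((1-u)s+u\kappa(s),\eta(s))
\]
are immersed for all $u\in I$. Concatenate these two homotopies to a regular homotopy $\gamma_u$, extended by the inclusion outside $[-b,0]$, and let $\mathbf n_u$ be its positive unit normal. For $(s,r,x)\in\bR\times\bR\times\bR^{n-1}$ near $[-b,0]$, put $g_u(s,r,x)=(\gamma_u(s)+r\,\mathbf n_u(s),x)$.
\end{proof}

\begin{proposition}\label{prop.fib}
The map $\cE\to\cD_{n+1}$ taking the germ at $0$ is a Kan fibration.
\end{proposition}

\begin{proof}
Represent an element of $\cD_{n+1}$ over a cube $P$ by $(W,f)$, proper over an open ball $U$ around $0$. Choose $c \in (0,1)$ with $[-c,0]\subset U$. Each point of $P$ has a neighbourhood $N$ as in Lemma \ref{lem.splice}, which we may take to have diameter at most $\delta(c)$. By the subdivision argument which shows that being a Serre fibration is a local property, it suffices to treat homotopies in one such $N$.

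So let $Q$ be a cube, let $h_t\colon Q\to N$ be a homotopy, put $y_t=h_t^*(W,f)$, and let $x\in\cE(Q)$ have the same germ at $0$ as $y_0$. We extend $x$ to a lift of the homotopy in three steps.

\smallskip
\emph{Step 1: lifting for a short time.} There is an $a\in(0,c)$ such that $x$ and $y_0$ agree along $[-a,0]$. Choose $\varepsilon\in(0,1)$ with $|h_t-h_0|_\infty\leq\delta(a)$ for $t\leq\varepsilon$. Replacing the part of $x$ along $[-a,0]$ by $S_a(h_0,h_t)$ gives a lift $x_t$ for $t\in[0,\varepsilon]$, with $x_0=x$.

\smallskip
\emph{Step 2: doubling back.} As elements over $Q\times[0,\varepsilon]$, the $x_t$ and $y_t$ have the same germ at $0$. So they agree along $[-b,0]$ for some $b\in(0,c)$. Take $g_u$ as in Lemma \ref{lem.bend}, and replace the part of $x_t$ along $[-b,0]$ by $g_{t/\varepsilon}^*y_t$. By (i) and (ii) this is another lift $x'_t$ over $[0,\varepsilon]$ which starts at $x$. By (iii), the part of $x'_\varepsilon$ along $[-b/2,0]$ is the pullback under $g_1$ of the part of $y_\varepsilon$ along $[-c,0]$.

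\smallskip
\emph{Step 3: lifting for the remaining time.} For $t\in[\varepsilon,1]$, replace this part of $x'_\varepsilon$ by $g_1^*S_c(h_\varepsilon,h_t)$. This is defined because $N$ has diameter at most $\delta(c)$. It leaves the germ at $-b/2$ unchanged, it has the germ of $y_t$ at $0$, and it changes nothing when $t=\varepsilon$. So it continues the lift $x'_t$ over all of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.omega}]
Every element of $\cE$ has a representative with $f_1>-1$. For such a representative, $(W,f+te_1)$ with $t\in I$ is a natural concordance in $\cE$ to the empty germ. Thus $\cE$ is contractible. Taking germs at $0$ of this concordance gives a map over $\cD_{n+1}$ from $\cE$ to the sheaf of paths ending at the base point. By Proposition \ref{prop.fib} this is a map between Kan fibrations with contractible total spaces, so it is a weak equivalence on fibres over the base point.

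The fibre of $\cE$ consists of germs with a representative satisfying $-1<f_1<0$. Moving $f_1$ linearly to $-1/2$ deformation retracts it onto a copy of $\cD_n$. On this copy the map of fibres sends $(W,f)$ to the loop $t\mapsto(W,(t-1/2,f))$, which is $\sigma$ up to reparametrisation.
\end{proof}

\section{The homotopy type of the cobordism category}\label{sec.thom}

In this section we compare the spaces $\cD_n$ with the levels of $MT\xi$, and prove Theorems \ref{thm.A} and \ref{thm.B}. From now on $Z$ denotes the zero set $f^{-1}(0)$.

\subsection{The Thom spectrum}

Let $\xi_b^+$ be the one-point compactification of $\xi_b$, and let $S^n=\bR^n\cup\{\infty\}$ be based at $\infty$. Let $\cF_n\to B$ be the bundle with fibres $\Map_*(\xi_b^+,S^n)$. The constant maps form a section, which is a fibrewise cofibration because $\{\infty\}\subset S^n$ is a cofibration. Put $MT\xi_n=\cF_n/B$, with structure maps given by smashing maps with $S^1$. This spectrum is the homotopy colimit over $b\in B$ of the Spanier--Whitehead duals of the spheres $\xi_b^+$. That is, it is the Thom spectrum $MT\xi$ of the inverse of $\xi$. (In \cite[\S7.2]{GLK} the inverse spherical fibration is presented using Grassmannians instead.)

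\begin{definition}
An element of $\cT_n(P)$ is represented by a map $\beta$ from an open subset of $P$ to $B$, an open subset $W$ of the total space of $\beta^*\xi$, and a map $f\colon W\to\bR^n$ with compact zero set $Z$. Two representatives are identified if they agree near $Z$ and $\pi(Z)$. The structure maps are defined as for $\cD_n$.
\end{definition}

Away from the preimage of the base point, a map $P\to MT\xi_n$ is given by a map $\beta$ to $B$ and a fibrewise pointed map $g\colon\beta^*\xi^+\to S^n$. The maps which hit $0$ form a closed subset of $MT\xi_n$ missing the base point, so $g^{-1}(0)$ is compact. Taking $W=g^{-1}(\bR^n)$ defines maps $MT\xi_n\to\cT_n$ which commute with the structure maps.

\begin{lemma}\label{lem.thom}
The map $MT\xi_n\to\cT_n$ is a weak equivalence.
\end{lemma}

\begin{proof}
Consider a lifting problem, with lift $g$ over $S^{k-1}$. Represent the germ over $D^k$ by a triple $(\beta,W,f)$ which over $S^{k-1}$ is a restriction of the triple given by $g$. Let $\lambda\colon W\to I$ be compactly supported and equal to $1$ near $Z$, and extend it by zero. Interpret division by zero as giving $\infty$. Then $f/\lambda$ defines a map $D^k\to MT\xi_n$ with the given germ. Over $S^{k-1}$, the maps $g/(1-t+t\lambda)$ form a homotopy from $g$ to $f/\lambda$ with constant germ. It is also continuous at points mapping to the base point, since near these $g$ has no zeros and the homotopy is $g/(1-t)$.
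\end{proof}

To map $\cT_n$ to $\cD_n$ we need substitutes for translation and scaling in the fibres of $\xi$.

\begin{lemma}
There are homeomorphisms $\tau_v\colon\xi_b\to\xi_b$ for $v\in\xi_b$, and maps $c_u\colon\xi_b\to\xi_b$ for $u\in I$, continuous in all variables, such that
\[
\tau_v(v)=0,\qquad\tau_0=\id,\qquad c_0=0,\qquad c_1=\id,\qquad c_u(0)=0.
\]
\end{lemma}

\begin{proof}
For the single fibre $\bR^d$, the possible $c$ form a non-empty convex set. Sending $\tau$ to $v\mapsto\tau_v(v+{-})$ identifies the possible $\tau$ with the contractible space $\Map_*(\bR^d,\Top(d))$. So we need a section of a numerable bundle with contractible fibre, and one exists by \cite{Dold}.
\end{proof}

Fix such $\tau$ and $c$. Giving $W\subset\beta^*\xi$ the $\xi$-structure $\phi_v=\tau_v$ defines maps $\theta\colon\cT_n\to\cD_n$ which commute with the structure maps.

\subsection{General position}

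For $F=\cT_n$ or $F=\cD_n$, let $F^\circ$ be the sheaf of elements of $F$ together with a germ near $\pi(Z)$ of a section $s$ of $W\to P$ whose image contains $Z$.

\begin{proposition}\label{prop.generic}
The map $F^\circ\to F$ is $(2n-2d-1)$-connected.
\end{proposition}

\begin{proof}
Consider a lifting problem over $D^k$ with $k+2d<2n$. We first perturb $f$, keeping it fixed over $S^{k-1}$, so that it has at most one zero on each fibre. Over $S^{k-1}$ this already holds.

Let $C$ be a compact neighbourhood of $Z$, choose $\varepsilon>0$ with $|f|\geq\varepsilon$ on the frontier of $C$, and replace $W$ by the interior of $C$. Let $\nu\colon D^k\to I$ vanish exactly on $S^{k-1}$. Let $H$ be the Baire space of continuous maps $h\colon C\to\bR^n$ of supremum norm less than $\varepsilon$. For each $h\in H$, the maps $f+t\nu h$ with $t\in I$ define a concordance relative to $S^{k-1}$.

Let $K,K'\subset W$ be disjoint compact sets, each contained in a chart over the interior of $D^k$. Consider those $h\in H$ for which no fibre contains a zero of $f+\nu h$ in $K$ and another in $K'$. They form an open set, which we claim is dense. After a small change of any given $h$, the map $f/\nu+h$ is smooth on disjoint neighbourhoods $O$ of $K$ and $O'$ of $K'$, with respect to the two charts. Evaluating it at pairs of points gives a smooth map
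\[
O\times_{D^k}O'\lra\bR^n\times\bR^n
\]
from a manifold of dimension $k+2d<2n$, whose image has measure zero. So there are arbitrarily small $a,a'\in\bR^n$ with $(a,a')$ not in this image. Subtracting $a$ from $h$ near $K$ and $a'$ near $K'$, using cut-off functions, proves the claim.

Countably many products $K\times K'$ cover all pairs of distinct points over the interior of $D^k$. By Baire's theorem some $h$ works for all of them, and we replace $f$ by $f+\nu h$.

Now $Z\to\pi(Z)$ is a homeomorphism. Its inverse, together with the given section over a closed neighbourhood of $\pi(Z)\cap S^{k-1}$ in $S^{k-1}$, is a section $s$ over a closed set $A\subset D^k$. It remains to extend $s$ to a neighbourhood of $A$. Cover $A$ by finitely many closed subsets $A_i$, each of which $s$ maps into a chart. Treating them in turn, use Tietze's theorem in the $i$th chart to enlarge the closed domain of $s$ by a small closed neighbourhood of $A_i$.
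\end{proof}

\begin{proposition}\label{prop.marked}
The map $\theta\colon\cT_n^\circ\to\cD_n^\circ$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Given $(W,\phi,f,s)$ in $\cD^\circ_n$, put $\beta=\bar\phi\circ s$. Pulling back the microbundle map $\phi$ along $s$ gives an open embedding
\[
j\colon w\longmapsto\phi_{s(\pi(w))}(w)
\]
of a neighbourhood of $Z$ into $\beta^*\xi$, taking $s$ to the zero section. Define $\rho\colon\cD^\circ_n\to\cT^\circ_n$ by $\rho(W,\phi,f,s)=(\beta,jW,fj^{-1},0)$.

The composite $\rho\theta$ transports $(W,f,s)$ along the automorphism $\tau_s$ of $\beta^*\xi$. Transporting along $\tau_{c_u(s)}$ for $u\in I$ is a natural concordance from the identity to $\rho\theta$.

For $\theta\rho$, use $j$ to identify $W$ with an open subset of $\beta^*\xi$. Then $Z$ lies in the zero section, along which $\phi_0=\id$, and $\theta\rho$ replaces $\phi_v$ by $\tau_v$. Since $c_u$ fixes the zero section, the formula
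\[
\phi^u_v=\phi_{c_u(v)}\circ\tau_{c_u(v)}^{-1}\circ\tau_v
\]
defines a homotopy of $\xi$-structures near $Z$. It has $\phi^0_v=\tau_v$ and $\phi^1_v=\phi_v$, so it gives a natural concordance from $\theta\rho$ to the identity.
\end{proof}

\subsection{The proofs of Theorems \ref{thm.A} and \ref{thm.B}}

\begin{proof}[Proof of Theorem \ref{thm.B}]
By Lemma \ref{lem.thom} and Propositions \ref{prop.generic} and \ref{prop.marked}, the composite $MT\xi_n\to\cT_n\to\cD_n$ is an isomorphism on $\pi_i$ for $i\leq2n-2d-2$. After applying $\Omega^{n-1}$ this range becomes $i\leq n-2d-1$, which tends to infinity with $n$. These maps commute with the structure maps, so together with Theorems \ref{thm.cob} and \ref{thm.omega} they give
\[
B\Cob^\xi(d)\simeq\cD_1\overset{\simeq}{\lra}\colim_n\,\Omega^{n-1}\cD_n\overset{\simeq}{\longleftarrow}\colim_n\,\Omega^{n-1}MT\xi_n=\Omega^{\infty-1}MT\xi.\qedhere
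\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Let $\xi$ be the universal bundle over $B\Top(d)$. Section \ref{sec.cob} identifies $B\Cob^\xi(d)$ with $\cL$, and $B\Cob(d)$ with the version of $\cL$ without $\xi$-structures. A lifting problem for the forgetful map between them is a submersion $W\to D^k$ with a $\xi$-structure over a collar of $S^{k-1}$. Theorem \ref{thm.kister} solves it. So $B\Cob(d)\simeq B\Cob^\xi(d)$, and Theorem \ref{thm.B} applies.
\end{proof}

\appendix

\section{Background on topological manifolds}\label{app}

We state the three results on topological manifolds used above. Each holds in every dimension.

The first is obtained by finitely many applications of \cite[Theorem 6.9]{Siebenmann}, which merges two product charts and rests on the deformation theorem of Edwards and Kirby \cite{EK}.

\begin{theorem}[Union lemma]\label{thm.union}
Let $\pi\colon W\to P$ be a submersion and let $C\subset\pi^{-1}(z)$ be compact. There are open neighbourhoods $N$ of $z$ in $P$ and $O$ of $C$ in $\pi^{-1}(z)$, and an open embedding $N\times O\to W$ over $P$ which is the inclusion on $\{z\}\times O$.
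\end{theorem}

The second is a special case of topological transversality \cite[Essay III, \S1]{KS}, \cite{Quinn}, \cite[\S9.5]{FQ}. Take a function equal to $\pm1$ near $A_\pm$, make it transverse to $0$ without changing it there, and let $V$ be its zero set.

\begin{theorem}[Transversality]\label{thm.transv}
Let $M$ be a $d$-manifold without boundary, and let $A_-,A_+\subset M$ be disjoint closed subsets whose union has relatively compact complement. There is a partition $M=M_-\sqcup V\sqcup M_+$ in which $M_\pm$ is an open set containing $A_\pm$, and $V$ is a closed $(d-1)$-manifold with a bicollar whose two halves lie in $M_-$ and $M_+$.
\end{theorem}

The third says that the universal $\bR^d$-bundle is also a universal microbundle. It is the relative form of the Kister--Mazur theorem \cite{Kister}; see \cite[Essay IV, \S8]{KS}.

\begin{theorem}[Kister--Mazur]\label{thm.kister}
Let $\gamma$ be a $d$-dimensional microbundle over a manifold $X$, possibly with boundary, and let $A\subset X$ be closed. A map from $\gamma$ to the universal bundle over $B\Top(d)$ which is defined near $A$ agrees near $A$ with one defined on all of $X$.
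\end{theorem}

\begin{thebibliography}{GMTW09}

\bibitem[Aya08]{Ayala}
D.~Ayala, \emph{Geometric cobordism categories}, arXiv:0811.2280.

\bibitem[Dol63]{Dold}
A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. (2) \textbf{78} (1963), 223--255.

\bibitem[EK71]{EK}
R.~D. Edwards and R.~C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. (2) \textbf{93} (1971), 63--88.

\bibitem[ERW19]{ERW}
J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. \textbf{19} (2019), 2099--2150.

\bibitem[FQ90]{FQ}
M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Mathematical Series 39, Princeton University Press, 1990.

\bibitem[GL16]{GL1}
M.~Gomez Lopez, \emph{The homotopy type of the PL cobordism category. I}, arXiv:1608.06236.

\bibitem[GL23]{GL2}
M.~Gomez Lopez, \emph{The homotopy type of the PL cobordism category. II}, arXiv:2308.04612.

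\bibitem[GLK22]{GLK}
M.~Gomez Lopez and A.~Kupers, \emph{The homotopy type of the topological cobordism category}, Doc. Math. \textbf{27} (2022), 2107--2182; arXiv:1810.05277.

\bibitem[GMTW09]{GMTW}
S.~Galatius, I.~Madsen, U.~Tillmann and M.~Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. \textbf{202} (2009), 195--239.

\bibitem[GP21]{GP}
G.~Garkusha and I.~Panin, \emph{Framed motives of algebraic varieties (after V.~Voevodsky)}, J. Amer. Math. Soc. \textbf{34} (2021), 261--313.

\bibitem[Gro86]{Gromov}
M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[GRW10]{GRW}
S.~Galatius and O.~Randal-Williams, \emph{Monoids of moduli spaces of manifolds}, Geom. Topol. \textbf{14} (2010), 1243--1302.

\bibitem[Hat11]{Hatcher}
A.~Hatcher, \emph{A short exposition of the Madsen--Weiss theorem}, arXiv:1103.5223.

\bibitem[HW41]{HW}
W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

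\bibitem[Kis64]{Kister}
J.~M. Kister, \emph{Microbundles are fibre bundles}, Ann. of Math. (2) \textbf{80} (1964), 190--199.

\bibitem[KS77]{KS}
R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Annals of Mathematics Studies 88, Princeton University Press, 1977.

\bibitem[MW07]{MW}
I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. (2) \textbf{165} (2007), 843--941.

\bibitem[Qui88]{Quinn}
F.~Quinn, \emph{Topological transversality holds in all dimensions}, Bull. Amer. Math. Soc. \textbf{18} (1988), 145--148.

\bibitem[RW11]{RW}
O.~Randal-Williams, \emph{Embedded cobordism categories and spaces of submanifolds}, Int. Math. Res. Not. (2011), 572--608.

\bibitem[Sie72]{Siebenmann}
L.~C. Siebenmann, \emph{Deformation of homeomorphisms on stratified sets}, Comment. Math. Helv. \textbf{47} (1972), 123--163.

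\end{thebibliography}

\end{document}
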